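\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,times}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cur}{\mathsf{cur}}
\newcommand{\ltrue}{\mathsf{true}}
\newcommand{\lfalse}{\mathsf{false}}
\newcommand{\eval}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\rlx}[1]{#1^{\le}}
\newcommand{\stepbox}[1]{\par\medskip\noindent
  \fbox{\begin{minipage}{0.96\textwidth}#1\end{minipage}}\par\medskip}

\title{The Non-Zero Output Problem of Streaming Numerical Transducers:
A Zero-One Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Non-Zero Output of SNTs: A Zero-One Approach}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Streaming numerical transducers (SNTs) model MapReduce reducers that compare and
add the integers of an input list. Chen, Song, and Wu reduced the commutativity
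problem of such reducers to the question whether a normalized SNT has a non-zero
output. Their main theorem decides this question in time exponential in the
numbers of variables and simple cycles. We give a short, elementary proof. Its
main idea is a \emph{zero-one principle}: once every $<$ in the guards is replaced
by $\le$, it suffices to consider the input values $0$ and $1$. What remains is a
search in a finite graph. The proof needs neither the cycle analysis of the
original argument nor the affine-space computations of later work. For an SNT of
size $n$ with $k$ control and $l$ data variables, the procedure takes time
$2^{k+l}n^{O(1)}$, whatever the transition graph. A refinement takes polynomial
time.
\end{abstract}

\section{Introduction}

In a MapReduce computation~\cite{DG04}, a \emph{reducer} receives the list of
values associated with a key and aggregates them into a result, such as their sum
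or their maximum. The programmer does not control the order of this list. It is
therefore natural to ask whether a reducer is \emph{commutative}, that is, whether
reordering the list never changes the result. This is undecidable even for simple
programs over the integers~\cite{CHSW15}.

Chen, Song, and Wu~\cite{CSW16} found a decidable class by separating comparison
from arithmetic. Their \emph{streaming numerical transducers} (SNTs) have
\emph{control variables}, which store input values and may be compared, and
\emph{data variables}, which accumulate linear expressions and are never tested.
They reduce commutativity to equivalence, and equivalence to the \emph{non-zero
output problem} of \emph{normalized} SNTs. Their main result
\cite[Theorem~1]{CSW16} decides this last problem in time exponential in the
numbers of control variables, data variables, and simple cycles. Its proof
summarizes paths, iterated cycles, and sequences of iterated cycles. It then
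eliminates the cycle counters and bounds the remaining coefficients, first for
lasso-shaped graphs and then for chains of lassos.

\smallskip
\noindent{\it Contributions}.
We prove the theorem from two observations.
\begin{enumerate}
\item Along a fixed path, the output is an affine function of the values read, and
the guards only compare these values. If the path is feasible, the function
vanishes on all its runs exactly when it vanishes on the $0/1$ vectors that
satisfy the guards with $\le$ in place of $<$. So the control variables can be
treated as bits and made part of the state.
\item In the resulting finite graph, an edge can only reset a data variable to a
constant or add a constant to it. Propagating the output expression backwards
therefore produces few linear parts. If one linear part arrives at a reachable
node with two different constant terms, one of the two yields a non-zero output.
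\end{enumerate}
The complete proof is in Section~\ref{sec:dec} and relies on no outside result.
The bound it gives does not depend on the number of cycles, and the flatness and
monotonicity assumptions of~\cite{CSW16} are not used. Separately, we show that
standard linear algebra improves the bound to polynomial time.

\smallskip
\noindent{\it Related work}.
The closest work, and the simplest earlier route to the theorem that we know, is
that of Chen, Leng\'al, Tan, and Wu~\cite{CLTW17}. They study register automata
over $\QQ$ with arbitrary transition graphs and arbitrary linear updates of the
data variables. They decide the non-zero problem in time exponential only in the
number of control variables, using Karr's algorithm for affine
hulls~\cite{Karr76,MS04a}. So it was already known that the analysis of cycles can
be avoided. Their result applies to SNTs after one passes from $\ZZ$ to $\QQ$ and
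simulates the arbitrary initial values. The difficulty on that route is that the
input values allowed by a guard depend on the current contents of the control
variables, which range over an infinite set. The zero-one principle removes this
difficulty before the algorithm starts. As a result, our proof of the main theorem
involves no rational numbers, no bookkeeping of the order of the control
variables, no choice of input values during the search, and no affine hulls.
Weighted register automata over ordered data are another related model. Their
equivalence problem is solved in~\cite{BFKM24} with orbit-finitely spanned vector
spaces.

Our tools have classical origins. Cutting a vector at a threshold is the idea
behind the zero-one principle for sorting networks~\cite[Sect.~5.3.4]{Knuth}.
Lemma~\ref{lem:zero-one} is an elementary form of the fact that an order polytope
is spanned by the indicator vectors of the filters of its poset~\cite{Stanley86}.
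Backward propagation of affine expressions appears in~\cite{MS04b}, and stopping
at two different constants is familiar from constant propagation~\cite{Kildall73}.
The linear algebra in Section~\ref{sec:ext} is that of
Sch\"utzenberger~\cite{Sch61} and Karr, as also used in~\cite{CLTW17}. We have not
seen the zero-one principle applied to SNTs or register automata before.

\smallskip
Sections~\ref{sec:prelim} and~\ref{sec:snt} fix the notation and the model.
Section~\ref{sec:dec} proves the theorem. Section~\ref{sec:ext} states two
extensions, whose proofs are in the appendix, and Section~\ref{sec:concl}
concludes.

\section{Preliminaries}\label{sec:prelim}

An \emph{expression} over a finite set $Z$ of variables has the form
$e=c_0+\sum_{z\in Z}c_z z$, with integer coefficients written in binary. We call
$c_0$ its \emph{constant term} and $e-c_0$ its \emph{linear part}. The expression
is \emph{non-zero} if one of its coefficients, $c_0$ included, is non-zero.
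Equivalently, it takes a non-zero value at some integer point.

If $\eta$ maps some variables to expressions or integers, then $\eval{e}{\eta}$ is
the result of replacing each such variable $z$ by $\eta(z)$, simultaneously. A
\emph{valuation} $\rho$ maps variables to integers, and $\rho[d/z]$ is $\rho$ with
the value $d$ given to $z$.

A \emph{guard} is a conjunction of atoms $z=z'$ and $z<z'$. The empty conjunction
is $\ltrue$. The \emph{relaxation} $\rlx{g}$ of a guard $g$ is obtained by
replacing every $<$ by $\le$.

Throughout, $X$ is a set of $k$ control variables and $Y$ is a set of $l$ data
variables. A further variable $\cur$ holds the value being read, and
$X^+=X\cup\{\cur\}$.

\section{Streaming Numerical Transducers}\label{sec:snt}

We recall the model of~\cite{CSW16}. An SNT $\Ss=(Q,X,Y,\delta,q_0,O)$ has a
finite set of states $Q$, an initial state $q_0$, and a partial function $O$ from
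states to expressions over $X\cup Y$. The set $\delta$ contains transitions of two
kinds.
\begin{itemize}
\item An \emph{ordinary transition} $(q,g,\eta,q')$ reads an integer. Here $g$ is
a guard over $X^+$, and $\eta(x)\in X^+$ for $x\in X$. For $y\in Y$, the
expression $\eta(y)$ is $e$ or $y+e$ for some expression $e$ over $X^+$. A
variable left unchanged has $\eta(z)=z$.
\item A \emph{$\rhd$-transition} reads the end marker $\rhd$. It has the same
form, but does not mention $\cur$, and its target has no outgoing transitions.
\end{itemize}
SNTs are deterministic: two transitions of the same kind that leave the same state
have incompatible guards. In~\cite{CSW16} they must also be \emph{generalized
flat} and \emph{monotone}. We do not impose these two restrictions.

In~\cite{CSW16} the initial values of the variables are arbitrary, while
normalization also prescribes the order of the control variables in $q_0$. To
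cover both conventions, we let $\Ss$ come with an \emph{initial guard} $g_0$ over
$X$, which may be $\ltrue$ or may describe that order. We write $|\Ss|$ for the
length of the encoding of $\Ss$.

A \emph{path} is a sequence of consecutive ordinary transitions
$(q_{i-1},g_i,\eta_i,q_i)$, for $1\le i\le n$, that starts in $q_0$. A \emph{run}
along this path on the input $d_1\dots d_n\in\ZZ^*$ is a sequence
$(q_0,\rho_0)\dots(q_n,\rho_n)$, where the $\rho_i$ are valuations of $X\cup Y$,
such that $\rho_0\models g_0$ and, for $1\le i\le n$ and $z\in X\cup Y$,
\[
\rho_{i-1}[d_i/\cur]\models g_i
\qquad\text{and}\qquad
\rho_i(z)=\eval{\eta_i(z)}{\rho_{i-1}[d_i/\cur]} .
\]
Suppose that $(q_n,g,\eta,q')$ is a $\rhd$-transition and $O(q')$ is defined. Then
we call the state $q_n$ \emph{final} and the path \emph{accepting}. If also
$\rho_n\models g$, the run has an \emph{output}, namely the value of
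$\eval{O(q')}{\eta}$ under $\rho_n$. The \emph{non-zero output problem} asks
whether some run has an output different from~$0$.

\begin{example}\label{ex:snt}
Let $X=\{x\}$, $Y=\{y\}$, and $g_0=\ltrue$. The SNT $\Ss_1$ has the transitions
\[
q_0\xrightarrow{\ \ltrue;\ \ x:=\cur,\ y:=\cur\ }q_1,
\qquad
q_1\xrightarrow{\ x<\cur;\ \ x:=\cur,\ y:=y+\cur-x\ }q_1 ,
\]
and two more loops on $q_1$, with guards $\cur=x$ and $\cur<x$, that change
nothing. At the end marker it moves from $q_1$ to $q_2$ and outputs $O(q_2)=y-x$.
Both variables compute the maximum of the input, so every output is $0$. Let
$\Ss_2$ be the variant with $y:=y+1$ in place of $y:=y+\cur-x$. It outputs $-1$ on
the input $0,2$.
\end{example}

An SNT is \emph{normalized} if it has the following properties.
\begin{description}
\item[(N1)] There is a run along every accepting path.
\item[(N2)] Each state $q$ has a total preorder $\preceq_q$ on $X$, computable in
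linear time, such that whenever $(q,\rho)$ occurs in a run along an accepting
path, $\rho(x)\le\rho(x')$ holds iff $x\preceq_q x'$.
\item[(N3)] Every $\rhd$-transition has the guard $\ltrue$.
\end{description}
The definition in~\cite{CSW16} imposes the first two conditions on all paths, so
every SNT that is normalized there is normalized here. By (N3) and determinism, a
final state $q$ has exactly one $\rhd$-transition $(q,\ltrue,\eta,q')$. We put
$F(q)=\eval{O(q')}{\eta}$. A run that ends in $(q,\rho)$ then outputs
$\eval{F(q)}{\rho}$.

\section{Decision procedure for the non-zero output problem}\label{sec:dec}

The following theorem contains \cite[Theorem~1]{CSW16}.

\begin{theorem}\label{thm:main}
Whether a normalized SNT $\Ss$ with $k$ control variables and $l$ data variables
has a non-zero output is decidable in time $2^{k+l}\,|\Ss|^{O(1)}$.
\end{theorem}

We fix such an SNT $\Ss$. Section~\ref{sec:zero-one} reduces its input values to
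$0$ and $1$, and Section~\ref{sec:search} searches the resulting finite graph.
Condition (N2) is not needed.

\subsection{A zero-one principle for paths}\label{sec:zero-one}

\begin{lemma}\label{lem:zero-one}
Let $\Phi$ be a guard in $m$ variables that has an integer solution, and let
$f:\ZZ^m\to\ZZ$ be affine. Then $f$ vanishes on all solutions of $\Phi$ in $\ZZ^m$
iff it vanishes on all solutions of $\rlx{\Phi}$ in $\{0,1\}^m$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Let $b$ solve $\rlx{\Phi}$, and pick an integer solution $v$ of
$\Phi$. Then $v+b$ and $2v$ also solve $\Phi$. Since $f$ is affine,
\[
f(b)=f(v+b)+f(v)-f(2v)=0 .
\]

($\Leftarrow$) The zero vector solves $\rlx{\Phi}$, so $f(0)=0$ and $f$ is linear.
Let $v$ be an integer solution of $\Phi$. For $t\in\ZZ$, define
$b^t\in\{0,1\}^m$ by $b^t_i=1$ iff $v_i\ge t$. As $v_i\le v_j$ implies
$b^t_i\le b^t_j$, each $b^t$ solves $\rlx{\Phi}$, and so $f(b^t)=0$. Choose
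integers $r\le s$ such that all entries of $v$ lie between $r$ and $s$. Then
\[
v=r\,b^{r}+b^{r+1}+b^{r+2}+\dots+b^{s},
\]
and hence $f(v)=0$. \qed
\end{proof}

A \emph{Boolean run} is defined like a run, with two changes. All guards,
including $g_0$, are replaced by their relaxations. The input values and the
initial values of the control variables must lie in $\{0,1\}$. The data variables
still range over $\ZZ$.

\begin{proposition}\label{prop:zero-one}
$\Ss$ has a non-zero output iff some Boolean run has a non-zero output.
\end{proposition}

\begin{proof}
Fix an accepting path, of length $n$ say, and fix the initial values of the data
variables. Let $v\in\ZZ^{k+n}$ list the initial values of the control variables
and the $n$ input values. Control variables receive only copies. So at each step,
every variable in $X^+$ holds a coordinate of $v$, and the path determines which
one. Thus $g_0$ and the guards of the path together form a guard $\Phi$ on the
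coordinates of $v$. The runs along the path correspond to the integer solutions of
$\Phi$, and the Boolean runs to the $0/1$ solutions of $\rlx{\Phi}$. In both cases
the output is the same affine function of $v$, obtained by composing the
assignments with $F$. The guard $\Phi$ does not depend on the data variables, and
it has an integer solution by (N1). Now apply Lemma~\ref{lem:zero-one}. \qed
\end{proof}

The relaxation matters. With its original guards, the SNT $\Ss_2$ of
Example~\ref{ex:snt} outputs $0$ on every non-empty word over $\{0,1\}$.

\subsection{Decision procedure for SNTs}\label{sec:search}

In a Boolean run the control variables hold bits, so we make them part of the
state.

\stepbox{{\bf Step I}. Build a graph $G$ whose nodes are the pairs $(q,\beta)$
with $q\in Q$ and $\beta:X\to\{0,1\}$. The node is \emph{initial} if $q=q_0$ and
$\beta\models\rlx{g_0}$. For each ordinary transition $(q,g,\eta,q')$, each
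$\beta$, and each $d\in\{0,1\}$ with $\beta[d/\cur]\models\rlx{g}$, add an edge
$(q,\beta)\xrightarrow{\theta}(q',\beta')$, where
\[
\beta'(x)=\eval{\eta(x)}{\beta[d/\cur]}\ \ (x\in X),\qquad
\theta(y)=\eval{\eta(y)}{\beta[d/\cur]}\ \ (y\in Y).
\]
Delete the nodes that cannot be reached from an initial node.}

A Boolean run amounts to a walk in $G$ from an initial node, together with
arbitrary initial values for $Y$. Each $\theta(y)$ has the form $c$ or $y+c$ with
$c\in\ZZ$.

To each node $u$ we attach a set $E(u)$ of expressions over $Y$. These are the
least sets closed under two rules.
\begin{description}
\item[(R1)] If $q$ is final, then $\eval{F(q)}{\beta}\in E(q,\beta)$.
\item[(R2)] If $u\xrightarrow{\theta}u'$ and $e\in E(u')$, then
$\eval{e}{\theta}\in E(u)$.
\end{description}
By induction on the length of a walk, $E(u)$ consists of the outputs of the walks
from $u$ to a final state, each written as a function of the values of $Y$ at $u$.
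Proposition~\ref{prop:zero-one} therefore says that $\Ss$ has a non-zero output
iff
\begin{equation}
\text{$E(u_0)$ contains a non-zero expression for some initial node $u_0$.}
\tag{$*$}
\end{equation}

\begin{lemma}\label{lem:few}
{\rm(a)} At most $|Q|\,2^l$ different linear parts occur in the sets $E(u)$.\\
{\rm(b)} If some $E(u)$ contains two distinct expressions with the same linear
part, then $(*)$ holds.
\end{lemma}

\begin{proof}
(a) Rule (R2) either keeps or deletes each term $c_y y$. So every linear part
arises from that of some $F(q)$ by deleting the terms in $X$ and some of the $l$
terms in $Y$.

(b) Let the expressions be $e$ and $e+c$, with $c\neq0$. Apply (R2) to both,
backwards along a walk from an initial node $u_0$ to $u$. This gives expressions
$e'$ and $e'+c$ in $E(u_0)$, and they cannot both be zero. \qed
\end{proof}

\stepbox{{\bf Step II}. Store the expressions given by (R1) at their nodes. Then
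apply (R2) once to each stored expression and each edge entering its node, and
store the result if it is new. As soon as a node receives two distinct expressions
with the same linear part, return $\ltrue$. If the process finishes without this
happening, return $\ltrue$ if an initial node stores a non-zero expression, and
$\lfalse$ otherwise.}

An early return is correct by Lemma~\ref{lem:few}(b). If the process finishes, it
has computed all the sets $E(u)$, and it tests $(*)$ directly.

\smallskip
\noindent{\it Complexity analysis of Steps I and II}.
The graph $G$ has at most $2^k|Q|$ nodes and $2^{k+1}|\delta|$ edges. Until
Step~II returns, each node stores at most $|Q|\,2^l$ expressions, by
Lemma~\ref{lem:few}(a). Hence (R2) is applied at most $2^{k+l+1}|Q||\delta|$
times. Each application changes a constant term by at most $2^{O(|\Ss|)}$, so all
numbers have $O(|\Ss|)$ bits. If the expressions are kept in a balanced search
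tree, indexed by node and linear part, each application takes polynomial time. The
total time is $2^{k+l}|\Ss|^{O(1)}$. This proves Theorem~\ref{thm:main}. \qed

\begin{example}
For the SNTs of Example~\ref{ex:snt}, rule (R1) stores $y$ at $(q_1,0)$ and $y-1$
at $(q_1,1)$. For $\Ss_1$, all loops of $G$ leave $y$ unchanged, and the edge from
$(q_1,0)$ to $(q_1,1)$ turns $y-1$ into $y$. The initial nodes receive only $0$,
so the answer is $\lfalse$. For $\Ss_2$, the relaxed guard $x\le\cur$ creates a
loop on $(q_1,0)$ with $\theta(y)=y+1$. This node receives both $y$ and $y+1$, so
the answer is $\ltrue$.
\end{example}

\section{Extensions}\label{sec:ext}

The results of this section are not needed for Theorem~\ref{thm:main}. They show
that the elementary proof loses no generality.

The factor $2^k$ disappears once we use (N2), because only $k+1$ Boolean
valuations per state respect the order $\preceq_q$. The factor $2^l$ disappears if
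Step~II stores only linearly independent expressions.

\begin{theorem}\label{thm:poly}
The non-zero output problem of normalized SNTs is decidable in polynomial time.
This remains true if $\eta(y)$, for $y\in Y$, may be any expression over
$X^+\cup Y$ (over $X\cup Y$ in a $\rhd$-transition).
\end{theorem}

An arbitrary SNT can be normalized by recording the order of the control variables
in the state, as in~\cite[Proposition~4]{CSW16}. Since we need not preserve
flatness, no monotonicity assumption is required. This gives the integer
counterpart of the exponential-time result of~\cite{CLTW17}.

\begin{corollary}\label{cor:all}
For an arbitrary SNT $\Ss$, with updates as in Theorem~\ref{thm:poly}, the
non-zero output problem is decidable in time $(k+1)^{O(k)}|\Ss|^{O(1)}$.
\end{corollary}

\section{Conclusion}\label{sec:concl}

For the non-zero output problem of a normalized SNT, two input values suffice once
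the guards are relaxed. The theorem of Chen, Song, and Wu then follows from a
backward search in a finite graph. The reduction rests on three properties of the
model: guards only compare stored values, outputs are affine along each path, and
accepting paths are feasible. The shape of the transition graph plays no role.

\appendix

\section{Proofs in Section~\ref{sec:ext}}

\noindent{\bf Proof of Theorem~\ref{thm:poly}.}
Proposition~\ref{prop:zero-one} and the criterion $(*)$ use only that the updates
of the data variables are affine. So they hold for the more general updates. We
modify the two steps.

\smallskip
\noindent{\it Step I}.
Call $(q,\beta)$ \emph{ordered} if $x\preceq_q x'$ implies $\beta(x)\le\beta(x')$.
The upward closed sets of a total preorder form a chain. Hence each state has at
most $k+1$ ordered nodes, and they can be listed in polynomial time.

We claim that a Boolean run along an accepting path visits only ordered nodes.
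Take $\Phi$ as in the proof of Proposition~\ref{prop:zero-one}. Let $b$ be the
solution of $\rlx{\Phi}$ given by the Boolean run, and let $v$ be an integer
solution of $\Phi$. Then $v+Nb$ solves $\Phi$ for every integer $N\ge0$. Suppose
that at some step the state is $q$, that $x\preceq_q x'$, and that $x$ and $x'$
hold the coordinates $i$ and $j$. By (N2), $v_i+Nb_i\le v_j+Nb_j$ for all $N\ge0$.
Hence $b_i\le b_j$, which proves the claim.

We may therefore build $G$ on the ordered nodes only. It has polynomial size, and
$(*)$ remains equivalent to the existence of a non-zero output.

\smallskip
\noindent{\it Step II}.
View expressions over $Y$ as vectors in $\QQ^{l+1}$. Drop the early return, and
store an expression at a node only if it lies outside the linear span of those
already stored there. In particular, $0$ is never stored. Each node stores at most
$l+1$ expressions, so the process finishes.

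The expressions stored at $u$ belong to $E(u)$. Conversely, their spans contain
the expressions of (R1), and they are closed under (R2) because
$e\mapsto\eval{e}{\theta}$ is linear. So the span at $u$ contains $E(u)$. Thus
$(*)$ holds iff an initial node stores some expression.

At most $(k+1)(l+1)|Q|$ expressions are stored in all, and each application of
(R2) lengthens the coefficients by $O(|\Ss|)$ bits. So all numbers have polynomial
length. Linear dependence of integer vectors over $\QQ$ can be tested in
polynomial time~\cite{Edmonds67}, and the theorem follows. \qed

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:all}.}
For a total preorder $\tau$ on a set of variables, let $\varphi_\tau$ be the guard
saying that their values are ordered exactly as in $\tau$. Every guard over these
variables is either implied or contradicted by $\varphi_\tau$.

For each total preorder $\tau_0$ on $X$ such that $\varphi_{\tau_0}$ implies
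$g_0$, we define an SNT $\Ss_{\tau_0}$. Its states are the pairs $(q,\tau)$, where
$\tau$ is a total preorder on $X$. Its initial state is $(q_0,\tau_0)$, its initial
guard is $\varphi_{\tau_0}$, and $O(q,\tau)=O(q)$. Its transitions are as follows.
\begin{itemize}
\item For each ordinary transition $(q,g,\eta,q')$ and each total preorder
$\sigma$ on $X^+$ such that $\varphi_\sigma$ implies $g$, it has the transition
$((q,\sigma|_X),\varphi_\sigma,\eta,(q',\tau'))$. Here $(x,x')\in\tau'$ iff
$(\eta(x),\eta(x'))\in\sigma$.
\item For each $\rhd$-transition $(q,g,\eta,q')$ and each $\tau$ such that
$\varphi_\tau$ implies $g$, it has the $\rhd$-transition
$((q,\tau),\ltrue,\eta,(q',\tau))$.
\end{itemize}
This SNT is deterministic and satisfies (N3). By induction on the length of a run,
the control variables are ordered as in $\tau$ whenever the state is $(q,\tau)$,
which gives (N2). The same induction shows that the runs of $\Ss_{\tau_0}$
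correspond to the runs of $\Ss$ with initial order $\tau_0$, and have the same
outputs.

For (N1), note that every rational valuation of $X$ ordered as in $\sigma|_X$
extends to one of $X^+$ ordered as in $\sigma$, since $\QQ$ is dense and has no
endpoints. So every path has a run over $\QQ$. Multiplying the initial control
values and the input values by a positive common denominator preserves all guards.
With any integer initial values for $Y$, this gives a run over $\ZZ$.

There are at most $(k+1)^{k+1}$ total preorders on $X^+$, and no more on $X$. It
remains to apply Theorem~\ref{thm:poly} to each $\Ss_{\tau_0}$. \qed

\end{document}
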